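\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\gr{\operatorname{gr}}
\def\id{\operatorname{id}}
\def\red{\operatorname{red}}
\def\GL{\operatorname{GL}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\La{{\textstyle\bigwedge}}
\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cHom{\mathcal{H}om}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}

\newcounter{thm}
\def\Thm{\medskip\refstepcounter{thm}\noindent{\bf Theorem \arabic{thm}. }}
\newcounter{prp}
\def\Prop{\medskip\refstepcounter{prp}\noindent{\bf Proposition \arabic{prp}. }}
\newcounter{lem}
\def\Lem{\medskip\refstepcounter{lem}\noindent{\bf Lemma \arabic{lem}. }}
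\def\Proof{\medskip\noindent{Proof.} }
\def\Sec#1{\bigskip\begin{center}{\bf #1}\end{center}}
\def\Sub#1{\medskip\noindent{\it #1}\smallskip}

\begin{document}

\begin{center}
{\Large\bf Split covers of complex supermanifolds\\ and embeddings into super-Grassmannians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\Sec{1. Introduction}

By Kodaira's theorem, a compact complex manifold with a positive line
bundle is a submanifold of a projective space. In particular it has
many vector bundles. For a complex supermanifold $(M,\cO)$ neither
conclusion is evident, even when the reduction $M$ is projective. A
bundle on $M$ need not extend to $(M,\cO)$, and most
super-Grassmannians admit no embedding into a projective superspace
\cite{PS}. This leads to the question whether super-Grassmannians can
replace projective spaces as the ambient spaces of supergeometry, see
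\cite{CNR, Noja, BHP}. In this paper we prove that they can.

The difficulty comes from non-splitness. A smooth supermanifold is
always split \cite{Bat}, and every bundle on its reduction can be
pulled back to it. A complex supermanifold may be non-split
\cite{Green} and may have no projection onto $M$. We show that a
substitute for splitness always exists.

In Section 2 we prove that {\it every complex supermanifold $(M,\cO)$
is the base of a fibration $(M,\La\cV)\to(M,\cO)$ with split total
space and purely odd fibre $\CC^{0|s}$}, Theorem \ref{cover}. No
compactness, K\"ahler or algebraicity assumption is made. The sheaf
$\cV$ is locally free of finite rank, and the construction commutes
with local isomorphisms.

In Section 3 we use this cover to produce locally free sheaves. Every
vector bundle on $M$ is a direct summand of the reduction of a locally
free sheaf of $\cO$-modules, Theorem \ref{functor}. If all coherent
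sheaves on $M$ are quotients of locally free ones, then the same holds
on $(M,\cO)$, Theorem \ref{resolution}.

Section 4 contains the embedding theorem: {\it a compact complex
supermanifold embeds into a super-Grassmannian if and only if its
reduction is projective}, Theorem \ref{embedding}. Moreover, all such
supermanifolds of dimension $n|m$ lie in one and the same
super-Grassmannian $\Gr_{n|n}(\CC^{N|N})$, where $N=n(n+m+2)$. We also
treat families and smooth superschemes.

In Section 5 we show that two natural strengthenings are false. First,
the rank has to grow linearly with $n$. For each even $n$ there is a
supermanifold of dimension $n|2$ with projective reduction that embeds
into no $\Gr_{p|q}$ with $p+q\le n/2$, Theorem \ref{lower}. (We do not
determine the optimal total rank between $n/2$ and $2n$.) Second,
smoothness is essential. There is a superscheme with bosonic reduction
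$\mathbb{CP}^3$ that embeds into no super-Grassmannian, Theorem
\ref{singular}.

Locally free sheaves with a given retract were classified by Onishchik
and Vishnyakova \cite{OV} in terms of non-abelian cohomology. Their
theorem does not say which retracts occur on a given non-split
supermanifold, and this existence problem is our starting point.
LeBrun, Poon and Wells \cite{LPW} extended Kodaira's theorem under the
hypothesis that a positive line bundle extends to $(M,\cO)$.
Cacciatori, Noja and Re \cite{CNR} embedded the non-projected
supermanifolds of dimension $2|2$ over $\mathbb{CP}^2$ into
super-Grassmannians, using symmetric powers of the tangent sheaf.
Polishchuk \cite{Pol} gave criteria and obstructions for embeddings
into $\Gr_{1|1}$. He pointed out that embeddability into some
super-Grassmannian was open even for Calabi--Yau supermanifolds of
dimension $2|2$ over other projective surfaces. Theorem
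\ref{embedding} settles this case as well.

The closest earlier result is due to Bruzzo, Hern\'andez Ruip\'erez and
Polishchuk \cite{BHP}, Section 4. They proved that a superscheme embeds
into a super-Grassmannian if and only if it is the target of a smooth
surjective morphism of purely odd relative dimension from a
superprojective superscheme. Thus the idea of passing from an odd cover
to an embedding is theirs. The new point here is that the cover always
exists. A different cover of an arbitrary supermanifold was constructed
by Vishnyakova \cite{Vis}. It is a graded manifold of infinite
dimension, while our applications depend on finite rank.

Let us also mention the origin of the method. We work with the bundle
of jets of coordinate systems, as in the formal geometry of Gelfand and
Kazhdan \cite{GK}. The relation between such jet data and splittings
goes back to Koszul \cite{Kos}, who showed that a connection determines
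a splitting.

\medskip

\noindent{\bf Notations.}

\medskip

\begin{tabular}{cl}
$(M,\cO)$ & a complex supermanifold of dimension $n|m$, $n,m\ge1$\\
$\cJ$ & the sheaf of ideals generated by $\cO_{\bar1}$\\
$\cF=\cO/\cJ$ & the structure sheaf of the reduction $M$\\
$\cG=\cJ/\cJ^2$ & a locally free sheaf of rank $m$ on $M$; $\gr\cO=\La\cG$\\
$\Theta$, $\Omega^p$ & the sheaves of vector fields and of $p$-forms on $M$\\
$\fm_x$, $\fn_x$ & the maximal ideals of $\cO_x$ and of $\cF_x$\\
$\cE_{\red}$, $\cE(x)$ & the reduction $\cE/\cJ\cE$ and the fibre $\cE_x/\fm_x\cE_x$\\
$\Pi$ & the change of parity\\
$\Gr_{p|q}(W)$ & the super-Grassmannian of $p|q$-dimensional subspaces of $W$\\
\end{tabular}

\Sec{2. Split covers of complex supermanifolds}

\Sub{2.1 Main definitions and the projective case}

Supermanifolds are complex analytic in the sense of Berezin and Leites,
see \cite{Man}. Sheaves of $\cO$-modules are $\mathbb Z_2$-graded,
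locally free sheaves have finite rank, and homomorphisms of
superalgebras are even, unital and $\CC$-linear.

A {\it split cover} of $(M,\cO)$ is a morphism
$$
\pi=(\id,\pi^*):(M,\La\cV)\to(M,\cO),
$$
where $\cV$ is a locally free sheaf of $\cF$-modules, which is locally
isomorphic to the projection $(U,\cO|_U)\times\CC^{0|s}\to(U,\cO|_U)$.
In this case $\La\cV$ is a locally free sheaf of $\cO$-modules.

The decomposition by parity gives $\cO/\cJ^2=\cF\oplus\cG$.

\Lem\label{criterion} {\it Let $\cG\subset\cV$ be a subbundle, and let
$\pi^*:\cO\to\La\cV$ be a homomorphism of sheaves of superalgebras.
Suppose that modulo $\La^{>1}\cV$ it is the natural map
$\cO\to\cF\oplus\cG\subset\cF\oplus\cV$. Then $\pi$ is a split cover
with $s=\rank\cV-m$.}

\Proof Complete a local basis of $\cG$ to a local basis of $\cV$ by
$\eta_1,\dots,\eta_s$. The homomorphism
$$
\cO\otimes_\CC\La(\eta_1,\dots,\eta_s)\to\La\cV
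$$
respects the finite filtrations by the powers of the ideals generated
by odd elements. The associated graded map is the isomorphism
$\La\cG\otimes_\CC\La(\eta_1,\dots,\eta_s)\to\La\cV$. Hence the
homomorphism is an isomorphism. $\Box$

\medskip

We will use the following standard dimension count.

\smallskip

\noindent$(*)$ {\it Let a vector bundle of rank $r$ on a complex
manifold of dimension $d$ be generated by a finite-dimensional space
$W$ of sections. Then $r+d$ general elements of $W$ generate it. If
$r>d$, a general element of $W$ has no zeros.}

\smallskip

\noindent Here ``general'' means outside a set of measure zero. In both
cases the choices that fail at a given point form a subvariety of
codimension greater than $d$.

For projective $M$ a split cover is easy to obtain.

\Prop\label{projcover} {\it Let $M$ be projective and $\cL$ an ample
invertible sheaf on $M$. For all large $k$ there is a split cover of
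$(M,\cO)$ with $\cV=(\cL^k)^{\oplus(n+m)}$ and fibre $\CC^{0|n}$.}

\Proof Take $k$ so large that $\cG^*\otimes\cL^k$ is globally generated
and
$$
H^1(M,\Theta\otimes\cL^{kd})=H^1(M,\cG^*\otimes\cL^{kd})=0
\quad\text{for all } d\ge1.
$$
By $(*)$, the sheaf $\cG^*\otimes\cL^k$ is generated by $n+m$ sections.
They embed $\cG$ into $\cV$ as a subbundle, and we get a homomorphism
$\cO\to\La\cV/\La^{>1}\cV$.

Suppose that it has been lifted to $\La\cV/\La^{>d-1}\cV$. A lift to
$\La\cV/\La^{>d}\cV$ exists locally, since it is enough to lift the
images of the coordinates. Two lifts differ by an even derivation
$\cO\to\La^d\cV$. Thus the local lifts form a torsor under
$\Theta\otimes\La^d\cV$ for even $d$, and under $\cG^*\otimes\La^d\cV$
for odd $d$. By the choice of $k$ this torsor has a global section. At
$d=n+m$ we apply Lemma \ref{criterion}. $\Box$

\medskip

On a general complex manifold there are no positive bundles. One can
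still kill each obstruction by enlarging $\cV$. But this creates new
exterior powers, and hence new obstructions, so the process need not
stop. We avoid this problem by solving it universally at one point,
where a grading forces the process to stop.

\Sub{2.2 An equivariant homomorphism}

Let $x_1,\dots,x_n$ be even variables and $x_{n+1},\dots,x_{n+m}$ odd
variables. Consider the finite-dimensional local superalgebra
$$
A=\CC[x_1,\dots,x_{n+m}]/(x_1,\dots,x_{n+m})^{m+1}
$$
with maximal ideal $\fm$. Its automorphisms form a linear algebraic
group
$$
\Gamma=\Gamma_0\ltimes\Gamma_+,\qquad
\Gamma_0=\GL_n(\CC)\times\GL_m(\CC).
$$
Here $\Gamma_0$ consists of the linear substitutions and $\Gamma_+$ of
the substitutions
$$
u(x_a)=x_a+\sum_\nu c_{a\nu}(u)\,x^\nu ,
$$
where $x^\nu$ runs through the monomials of the same parity as $x_a$
with $2\le|\nu|\le m$. As a variety, $\Gamma_+$ is the affine space
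with coordinates $c_{a\nu}$.

All $\Gamma$-modules below are rational, i.e.\ they are unions of
finite-dimensional algebraic representations. Let $\tau(t)\in\Gamma_0$
be the substitution $x_a\mapsto tx_a$. A vector $v$ has {\it weight}
$w$ if $\tau(t)v=t^wv$.

Put $G=(\fm/\fm^2)_{\bar1}$. This is an $m$-dimensional $\Gamma$-module
of weight $1$, on which $\Gamma_+$ acts trivially. Consider the induced
module
$$
\widetilde V=\Ind_{\Gamma_0}^\Gamma G=
\{f:\Gamma\to G\ \text{regular}\mid f(l\gamma)=lf(\gamma)
\ \text{for } l\in\Gamma_0\}
$$
with the action $(\delta f)(\gamma)=f(\gamma\delta)$. It contains $G$
as the submodule of functions $\gamma\mapsto\gamma g$, $g\in G$. In the
superalgebra $\La\widetilde V$ the elements of $\widetilde V$ are odd.

\Lem\label{induced} {\it 1) For every $\Gamma$-module $P$ and every
$d\ge1$, the $\Gamma$-module $P\otimes\La^d\widetilde V$ is injective.

2) There is a finite-dimensional submodule $V$, $G\subset
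V\subset\widetilde V$, such that every element of weight $1$ in
$\La\widetilde V$ belongs to $G\cdot\La V$.}

\Proof 1) By Frobenius reciprocity,
$\Hom_\Gamma(-,\Ind_{\Gamma_0}^\Gamma R)=\Hom_{\Gamma_0}(-,R)$. This
functor is exact because $\Gamma_0$ is reductive, so all induced
modules are injective. For a $\Gamma$-module $P'$ the tensor identity
gives $P'\otimes\widetilde V\simeq\Ind_{\Gamma_0}^\Gamma(P'\otimes G)$.
(For both facts see \cite{Jan}, I.3.4 and I.3.6.) In characteristic
zero $P\otimes\La^d\widetilde V$ is a direct summand of
$P\otimes\widetilde V^{\otimes d}$. Hence it is injective.

2) Restriction to $\Gamma_+$ identifies $\widetilde V$ with
$\CC[c_{a\nu}]\otimes G$, and $G$ with the constants. For
$u\in\Gamma_+$ we have
$$
(\tau(t)f)(u)=t\,f(\tau(t)^{-1}u\tau(t)),\qquad
c_{a\nu}(\tau(t)^{-1}u\tau(t))=t^{1-|\nu|}c_{a\nu}(u).
$$
Since $|\nu|\ge2$, the weight decomposition has the form
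$$
\widetilde V=\bigoplus_{w\le1}\widetilde V_w,\qquad
\widetilde V_1=G,\qquad \dim\widetilde V_w<\infty .
$$
Let $V$ be the submodule generated by the spaces $\widetilde V_w$ with
$1-m\le w\le1$. It is finite-dimensional.

Consider a non-zero exterior product of weight vectors which has total
weight $1$, and let $r$ be the number of its factors lying in $G$. Then
$r\ge1$. Also $r\le m$, because $\La^{m+1}G=0$. The other factors have
non-positive weights with sum $1-r\ge1-m$, so each of them lies in $V$.
Thus the product belongs to $G\cdot\La V$. $\Box$

\Prop\label{universal} {\it There is a $\Gamma$-equivariant
homomorphism of superalgebras $\varphi:A\to\La V$ such that

1) modulo $\La^{>1}V$ it is the natural map
$A\to A/\fm^2\to\CC\oplus G\subset\CC\oplus V$;

2) $\varphi(\fm)\subset G\cdot\La V$.}

\Proof Put $R_d=\La\widetilde V/\La^{>d}\widetilde V$. We construct
compatible equivariant homomorphisms $\varphi_d:A\to R_d$ by induction.
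The map $\varphi_1$ is prescribed by 1).

Let $d\ge2$ and let $\varphi_{d-1}$ be given. Denote by
$Z\subset\Hom_\CC(A,R_d)$ the set of all homomorphisms of superalgebras
that lift $\varphi_{d-1}$. It is $\Gamma$-invariant.

The set $Z$ is not empty. Indeed, by equivariance $\varphi_{d-1}(x_a)$
has weight $1$. By Lemma \ref{induced} it is represented by an element
$y_a\in G\cdot\La V$ of the same parity as $x_a$. Since
$(G\cdot\La V)^{m+1}=0$, the assignment $x_a\mapsto y_a$ defines a
homomorphism on $A$.

The ideal $\La^d\widetilde V\subset R_d$ is annihilated by all elements
of positive degree. Therefore $Z$ is an affine space over the module of
even derivations $A\to\La^d\widetilde V$, which is
$$
D=\big((\fm/\fm^2)_{\bar d}\big)^*\otimes\La^d\widetilde V .
$$
As $0\notin Z$, the linear span of $Z$ fits into an exact sequence of
$\Gamma$-modules
$$
0\to D\to\langle Z\rangle\to\CC\to0,
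$$
in which $Z$ is the preimage of $1$. By Lemma \ref{induced} the module
$D$ is injective, so the sequence splits. Hence $Z$ contains a
$\Gamma$-fixed point $\varphi_d$. This completes the induction.

Now take $d=\dim V$. Then $\La V$ is a subalgebra of $R_d$. The
elements $\varphi_d(x_a)$ have weight $1$, so they lie in
$G\cdot\La V$. We put $\varphi=\varphi_d$. $\Box$

\Sub{2.3 The covering theorem}

For each dimension $n|m$ we fix a pair $(V,\varphi)$ as above.

\Thm\label{cover} {\it Every complex supermanifold $(M,\cO)$ has a
split cover $\pi:(M,\cB)\to(M,\cO)$, $\cB=\La\cV$, with the following
properties.

1) The sheaf $\cV$ contains $\cG$ as a subbundle, and its rank depends
only on $n|m$.

2) We have $\pi^*f\equiv f_{\red}\bmod\cG\cB$ for all $f\in\cO$, and
$\pi^*(\cJ)\cB=\cG\cB$.

3) The pair $(\cV,\pi)$ is functorial with respect to local
isomorphisms of supermanifolds.}

\Proof For $x\in M$ put $A_x=\cO_x/\fm_x^{m+1}$. A chart with even
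coordinates $z_i$ and odd coordinates $\theta_j$ gives, at each of its
points $x$, an isomorphism
$$
A\to A_x,\qquad x_i\mapsto z_i-z_i(x),\quad x_{n+j}\mapsto\theta_j .
$$
The isomorphisms given by two charts differ by an element of $\Gamma$.
Its entries are Taylor coefficients of the change of coordinates, so it
depends holomorphically on $x$. Thus the isomorphisms $A\to A_x$ form a
holomorphic principal $\Gamma$-bundle over $M$.

Let $\mathcal A$ and $\cV$ be the sheaves of sections of the bundles
associated with $A$ and $V$. The bundle associated with $G$ has fibres
$(\fm_x/\fm_x^2)_{\bar1}$, so its sheaf of sections is $\cG$. This
gives 1).

Taylor expansion defines a homomorphism of sheaves of superalgebras
$$
j:\cO\to\mathcal A,\qquad j(f)(x)=f\bmod\fm_x^{m+1}.
$$
Being equivariant, $\varphi$ induces a homomorphism
$\varphi:\mathcal A\to\La\cV$. Put
$$
\pi^*=\varphi\circ j .
$$
By the first assertion of Proposition \ref{universal} and Lemma
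\ref{criterion}, $\pi$ is a split cover. No choice other than
$(V,\varphi)$ was made, whence 3).

The value of $j(f)-f_{\red}\cdot1$ at any point $x$ lies in the maximal
ideal of $A_x$. By the second assertion of Proposition \ref{universal}
we get $\pi^*f-f_{\red}\in\cG\cB$. In particular, if
$\bar\theta_j\in\cG$ denotes the class of $\theta_j$, then
$$
\pi^*\theta_j=\sum_l(\delta_{jl}+g_{jl})\,\bar\theta_l,\qquad
g_{jl}\in\La^{>0}\cV .
$$
The matrix $(\delta_{jl}+g_{jl})$ is invertible, so
$\pi^*(\cJ)\cB=\cG\cB$. $\Box$

\medskip

By 3), the cover is equivariant under all automorphisms of $(M,\cO)$,
and it glues over the charts of a superorbifold. For example, the
moduli space of super Riemann surfaces of genus $g\ge3$ is not
projected \cite{DW, CDN}, but it is the base of a fibration with purely
odd fibre and split total space.

\Sec{3. Existence of locally free sheaves}

From now on $\pi$ is the cover of Theorem \ref{cover}. The sheaf $\cB$
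is locally free over each of its two subalgebras $\cF=\La^0\cV$ and
$\pi^*\cO\simeq\cO$. For a $\mathbb Z_2$-graded locally free sheaf of
$\cF$-modules $\cS$ we put
$$
\Phi(\cS)=\cB\otimes_\cF\cS
$$
and let $\cO$ act on it through $\pi^*$.

\Thm\label{functor} {\it On any complex supermanifold, $\Phi$ is an
exact functor from locally free sheaves of $\cF$-modules to locally
free sheaves of $\cO$-modules, and
$$
\Phi(\cS)_{\red}\simeq\La(\cV/\cG)\otimes_\cF\cS,\qquad
H^*(M,\Phi(\cS))=\bigoplus_dH^*(M,\La^d\cV\otimes_\cF\cS).
$$
In particular, every $\cS$ is a direct summand of the reduction of a
locally free sheaf of $\cO$-modules.}

\Proof Locally $\Phi(\cS)$ is a sum of copies of $\cB$ and $\Pi\cB$, so
it is locally free over $\cO$. Exactness and the formula for cohomology
follow from the definition. By part 2) of Theorem \ref{cover},
$$
\Phi(\cS)/\cJ\Phi(\cS)=(\cB/\cG\cB)\otimes_\cF\cS
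=\La(\cV/\cG)\otimes_\cF\cS,
$$
and $f\in\cO$ acts on this sheaf as multiplication by $f_{\red}$. The
summand of degree $0$ is $\cS$. $\Box$

\medskip

A sheaf of $\cO$-modules is {\it coherent} if it is locally finitely
presented. We say that a (super)manifold has the {\it resolution
property} if every coherent sheaf on it is a quotient of a locally free
sheaf.

\Thm\label{resolution} {\it A complex supermanifold $(M,\cO)$ has the
resolution property if and only if $M$ has it.}

\Proof Suppose that $M$ has the resolution property, and let $\cN$ be a
coherent sheaf of $\cO$-modules. Consider the sheaf of $\cB$-modules
$\cN'=\cHom_\cO(\cB,\cN)$. Locally
$\cB=\cO\otimes\La(\eta_1,\dots,\eta_s)$, and the coefficient of
$\eta_1\cdots\eta_s$ in a product is a perfect pairing
$\cB\times\cB\to\cO$. Hence $\cN'$ is locally isomorphic to
$\cB\otimes_\cO\cN$, up to parity. So it is locally finitely presented
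over $\cB$, and therefore over $\cF\subset\cB$.

Choose a $\mathbb Z_2$-graded locally free sheaf $\cS$ with an
$\cF$-linear surjection $\cS\to\cN'$. It extends to a $\cB$-linear
surjection $\Phi(\cS)\to\cN'$. Evaluation at $1$ is an $\cO$-linear map
$\cN'\to\cN$. It is surjective because $1$ belongs to a local basis of
$\cB$ over $\cO$. Thus $\cN$ is a quotient of $\Phi(\cS)$.

Conversely, a coherent sheaf of $\cF$-modules is coherent over $\cO$.
If it is a quotient of $\cE$, then it is a quotient of $\cE_{\red}$.
$\Box$

\medskip

The theorem applies when $M$ is projective and, by \cite{Sch}, when $M$
is any compact complex surface.

\Sec{4. The Kodaira embedding theorem for supermanifolds}

\Sub{4.1 Separating spaces of sections}

Let $\cE$ be a locally free sheaf of $\cO$-modules of rank
$p|q\ne0|0$. We call a finite-dimensional graded subspace
$W\subset H^0(M,\cE)$ {\it separating} if the maps
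\begin{equation}\label{sep}
W\to\cE_x/\fm_x^2\cE_x,\qquad W\to\cE(x)\oplus\cE(y)
\end{equation}
are surjective for all points $x\ne y$. The same term will be used on
the manifold $(M,\cF)$.

A separating space generates $\cE$ by Nakayama's lemma. Hence $\cE^*$
is locally a direct summand of $\cO\otimes W^*$. By the universal
property of super-Grassmannians (\cite{Man}, Chapter 4, \S3) we obtain
a morphism
$$
\kappa_W:(M,\cO)\to\Gr_{p|q}(W^*).
$$

\Lem\label{immersion} {\it If $W$ is separating, then $\kappa_W$ is an
injective immersion.}

\Proof The point $\kappa_W(x)$ is the annihilator of
$K_x=\{s\in W\mid s(x)=0\}$. Surjectivity of the second map in
(\ref{sep}) shows that $K_x\ne K_y$ for $x\ne y$.

The tangent superspace at $\kappa_W(x)$ is $\Hom(K_x,\cE(x))$. Up to
signs, the differential of $\kappa_W$ sends $v\in(\fm_x/\fm_x^2)^*$ to
the composition
$$
K_x\to\fm_x\cE_x/\fm_x^2\cE_x=(\fm_x/\fm_x^2)\otimes\cE(x)
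\stackrel{v\otimes\id}{\longrightarrow}\cE(x).
$$
The first arrow is surjective by (\ref{sep}). Hence the composition is
non-zero for $v\ne0$. $\Box$

\Lem\label{exists} {\it Let $\cL$ be an invertible sheaf on $M$ with a
separating space $W_2$. Suppose that $\cB\otimes_\cF\cL^k$ is generated
over $\cF$ by a finite-dimensional graded space of sections $W_1$. Then
$W=W_1\cdot W_2$ is a separating space for the sheaf of $\cO$-modules
$\cE=\Phi(\cL^{k+1})$.}

\Proof Near any point $x$ one can choose in $W_1$ a local basis of
$\cB\otimes\cL^k$ over $\cF$. Multiplying it by elements of $W_2$, we
see that $W$ maps onto $\cE_x/\fn_x^2\cE_x$. Using elements of $W_2$
that vanish at exactly one of the points $x,y$, we see that $W$ maps
onto $\cE_x/\fn_x\cE_x\oplus\cE_y/\fn_y\cE_y$.

It remains to compare the two module structures. Any $g\in\fn_x$ equals
$f_{\red}$ for some $f\in\fm_x$. By Theorem \ref{cover},
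$$
g\in\pi^*f+\pi^*(\cJ_x)\cB_x\subset\pi^*(\fm_x)\cB_x .
$$
Therefore $\fn_x^i\cE_x\subset\fm_x^i\cE_x$ for $i=1,2$, and the maps
(\ref{sep}) are surjective. $\Box$

\medskip

The rank of $\Phi(\cL^{k+1})$ is large. We reduce it by Serre's device
of dividing by a general section, see \cite{At}.

\Lem\label{reduce} {\it If some locally free sheaf on $(M,\cO)$ has a
separating space, then there is an injective immersion of $(M,\cO)$
into $\Gr_{n|n}(\CC^{N|N})$, where $N=n(n+m+2)$.}

\Proof The existence of a separating space is preserved by direct sums,
by $\Pi$ and by passing to a non-zero locally free quotient. So we may
start with a pair $(\cE,W)$ of rank $p|q$, where $p,q\ge n$.

The space $W_{\bar0}$ generates the rank $p$ bundle
$(\cE_{\red})_{\bar0}$. If $p>n$, then by $(*)$ some $s\in W_{\bar0}$
has $s(x)\ne0$ for all $x$. Such a section is locally part of a basis
of $\cE$, so $\cE/\cO s$ is locally free of rank $(p-1)|q$. If $q>n$,
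we use an odd section in the same way. Thus we may assume that $\cE$
has rank $n|n$.

Fix a parity $\epsilon$. The spaces $(\cE_x/\fm_x^2\cE_x)_\epsilon$
form a vector bundle of rank $n(n+m+1)$ on $M$. The spaces
$\cE(x)_\epsilon\oplus\cE(y)_\epsilon$ form a vector bundle of rank
$2n$ on the complement of the diagonal in $M\times M$. Both are
generated by $W_\epsilon$. We have $N=n(n+m+1)+n$ and $N\ge2n+2n$, so
by $(*)$ both are generated by $N$ general elements of $W_\epsilon$.
Hence $W$ contains a separating subspace of dimension at most $N|N$. We
embed its dual into $\CC^{N|N}$ and apply Lemma \ref{immersion}. $\Box$

\Sub{4.2 The embedding theorem}

\Thm\label{embedding} {\it Let $(M,\cO)$ be a compact complex
supermanifold of dimension $n|m$, where $n,m\ge1$. The following
conditions are equivalent:
\begin{enumerate}
\item the manifold $M$ is projective;
\item $(M,\cO)$ admits a closed embedding into a super-Grassmannian;
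\item $(M,\cO)$ admits a closed embedding into $\Gr_{n|n}(\CC^{N|N})$,
where $N=n(n+m+2)$.
\end{enumerate}}

\Proof Clearly 3 implies 2. The reduction of a super-Grassmannian is a
product of two Grassmannians, so 2 implies 1.

Let $M$ be projective and $\cL$ very ample. Then $H^0(M,\cL)$ is
separating. By Serre's theorem the vector bundle $\La\cV\otimes\cL^k$
is globally generated for large $k$. Lemmas \ref{exists} and
\ref{reduce} give an injective immersion into $\Gr_{n|n}(\CC^{N|N})$.
It is a closed embedding because $M$ is compact. $\Box$

\medskip

Since Theorem \ref{cover} needs no compactness, the argument also
applies to families with even and odd parameters.

\medskip

\noindent{\bf Corollary.} {\it Let $f:(M,\cO)\to(Y,\cO_Y)$ be a
morphism of supermanifolds. Suppose that $f_{\red}$ is the composition
of a closed embedding $M\to Y\times\mathbb{CP}^r$ and the projection.
Then every point of $Y$ has a neighborhood $Y'$ over which $f$ is the
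composition of a closed embedding into
$(Y',\cO_Y|_{Y'})\times\Gr_{n|n}(\CC^{N|N})$ and the projection.}

\Proof Let $\cL$ be the pullback of the hyperplane sheaf. By the
relative Theorem A of Grauert and Remmert \cite{GR}, there are a
coordinate neighborhood $Y'$ and a number $k$ such that
$\cB\otimes\cL^k$ is generated over $f_{\red}^{-1}(Y')$ by finitely
many sections. The products of affine functions on $Y'$ with linear
forms on $\CC^{r+1}$ span a separating space for $\cL$ there. Lemmas
\ref{exists} and \ref{reduce} give an injective immersion $\kappa$ into
$\Gr_{n|n}(\CC^{N|N})$. The injective immersion $(f,\kappa)$ is proper,
hence it is a closed embedding. $\Box$

\Sub{4.3 Smooth superschemes}

The same proofs work for smooth separated superschemes of finite type
over $\CC$. In the proof of Theorem \ref{cover}, charts are replaced by
Zariski open sets with \'etale coordinates. The sheaf $\mathcal A$ is
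then the restriction to $M$ of the sheaf of principal parts of order
$m$, and \'etale coordinates identify it with $\cF\otimes A$. In $(*)$,
``general'' is understood in the Zariski sense.

Smooth separated varieties have the resolution property (\cite{Har},
Exercise III.6.8). By Theorem \ref{resolution}, so do all the
superschemes just described. By Theorem \ref{embedding}, those with
projective reduction are closed subsuperschemes of super-Grassmannians.
Hence the construction of Hilbert superschemes given for such
subsuperschemes in \cite{BHP}, Section 4, applies to all of them.

\Sec{5. Obstructions to embeddings}

\Sub{5.1 A trace formula}

Both of our examples have the following form. Let $M$ be a connected
projective manifold, $\cG$ and $\cK$ locally free sheaves on $M$, and
$\mu:\La^2\cG\to\cK$ a surjection. We make $\cF\oplus\cG\oplus\cK$ into
a sheaf of $\cF$-superalgebras with odd part $\cG$. The product on
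$\cG$ is $\mu$, and $\cG\cK=\cK\cK=0$.

Let $\omega\in H^1(M,\Theta\otimes\cK)$ be represented on a cover
$(U_i)$ by a cocycle of derivations $\omega_{ij}:\cF\to\cK$. Gluing by
the automorphisms $\id+\omega_{ij}$, we obtain a sheaf of superalgebras
$\cO$ with isomorphisms
$$
\sigma_i:\cO|_{U_i}\to(\cF\oplus\cG\oplus\cK)|_{U_i},\qquad
\sigma_i\circ\sigma_j^{-1}=\id+\omega_{ij}.
$$
Since $\mu$ is surjective, $\cO/\cJ=\cF$. If $\mu$ is an isomorphism,
then $(M,\cO)$ is a supermanifold.

For a vector bundle on $M$ whose determinant has transition functions
$g_{ij}$, we denote by $c_1\in H^1(M,\Omega^1)$ the class of
$(d\log g_{ij})$. It is the first Chern class up to a non-zero constant
factor. Contraction gives a class $\omega\cdot c_1\in H^2(M,\cK)$.

\Lem\label{trace} {\it Let $\cE$ be a locally free sheaf of
$\cO$-modules with $\cE_{\red}=\cS_{\bar0}\oplus\cS_{\bar1}$. There are
classes
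$$
a\in H^1(M,\cHom(\cS_{\bar1},\cS_{\bar0})\otimes\cG),\qquad
b\in H^1(M,\cHom(\cS_{\bar0},\cS_{\bar1})\otimes\cG)
$$
such that
$$
\omega\cdot c_1(\cS_{\bar0})=-\mu(\tr(a\cup b)),
\quad\text{where}\quad \tr(a\cup b)\in H^2(M,\cG\otimes\cG).
$$}

\Proof The exact sequence
$1\to1+\cK\to\cO_{\bar0}^\times\to\cF^\times\to1$ gives a map
$\partial:H^1(M,\cF^\times)\to H^2(M,\cK)$. We compute
$\partial(\det\cS_{\bar0})$ in two ways, refining the cover so that
$\cE$ is free on each $U_i$.

First lift the transition functions $g_{ij}$ of $\det\cS_{\bar0}$ to
$\sigma_i^{-1}(g_{ij})$. The coboundary of this cochain is
$1+\omega_{ij}(g_{jk})/g_{jk}$. Hence
$\partial(\det\cS_{\bar0})=\omega\cdot c_1(\cS_{\bar0})$.

Now write the transition matrices of $\cE$ in homogeneous bases as
$$
T_{ij}=\begin{pmatrix}P_{ij}&A_{ij}\\ B_{ij}&Q_{ij}\end{pmatrix},
\qquad T_{ij}T_{jk}=T_{ik}.
$$
The entries of $A_{ij}$ and $B_{ij}$ lie in $\cO_{\bar1}=\cG$, on which
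$\cO_{\bar0}$ acts through $\cF$. So the relations
$$
P_{ij}A_{jk}+A_{ij}Q_{jk}=A_{ik},\qquad
B_{ij}P_{jk}+Q_{ij}B_{jk}=B_{ik}
$$
say that $(A_{ij})$ and $(B_{ij})$ are cocycles with values in the
sheaves of the statement. Here the $j$-th basis is used in the source
and the $i$-th basis in the target. Let $a$ and $b$ be their classes.

We also have $P_{ij}P_{jk}=P_{ik}-A_{ij}B_{jk}$. The entries of
$A_{ij}B_{jk}$ lie in the square-zero ideal $\cK$ of the commutative
algebra $\cO_{\bar0}$. Therefore
$$
\det P_{ij}\,\det P_{jk}=\det P_{ik}\,
\big(1-\tr(P_{ik}^{-1}A_{ij}B_{jk})\big).
$$
The functions $\det P_{ij}$ also lift $g_{ij}$. Hence
$\partial(\det\cS_{\bar0})=-\mu(\tr(a\cup b))$. $\Box$

\Lem\label{constant} {\it Let $\kappa$ be a morphism from $(M,\cO)$ to
a super-Grassmannian and $\cE$ the pullback of the tautological sheaf.
If $c_1(\cS_{\bar0})=c_1(\cS_{\bar1})=0$, then $\kappa_{\red}$ is
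constant.}

\Proof The sheaf $\det\cS_{\bar0}^*\otimes\det\cS_{\bar1}^*$ is the
pullback of a very ample sheaf on the product of two Grassmannians. It
has degree zero on every curve in $M$, so $\kappa_{\red}$ contracts
every curve. Any two points of $M$ lie on a connected curve. $\Box$

\Sub{5.2 A lower bound for the rank}

\Thm\label{lower} {\it For every $k\ge1$ there is a supermanifold of
dimension $2k|2$ with projective reduction such that every morphism
from it to a super-Grassmannian $\Gr_{p|q}(W)$ with $p+q\le k$ has
constant reduction.}

\Proof Let $M$ be the Hilbert scheme of $k$ points on a projective K3
surface. We use the following facts from \cite{Bea}. The manifold $M$
is projective of dimension $2k$ and has a holomorphic symplectic form
$\rho$. Furthermore,
\begin{equation}\label{hk}
H^*(M,\cF)=\CC[\bar\rho]/(\bar\rho^{\,k+1}),
\end{equation}
and the Beauville--Bogomolov form
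$(c,c')\mapsto\int_Mc\,c'(\rho\bar\rho)^{k-1}$ is non-degenerate on
$H^1(M,\Omega^1)$.

Let $0\ne c\in H^1(M,\Omega^1)$. Contraction with a class
$\omega\in H^1(M,\Theta)$ is a derivation of the Dolbeault cohomology
ring. Applying it to $\rho^kc=0$, we get
$$
\rho^k(\omega\cdot c)=-k\,\rho^{k-1}(\omega\cdot\rho)\,c .
$$
As $\omega$ varies, $\omega\cdot\rho$ runs through all of
$H^1(M,\Omega^1)$. Multiplying by $\bar\rho^{\,k-1}$ and integrating,
we see that the linear map $\omega\mapsto\omega\cdot c$ is non-zero.
There are only countably many first Chern classes. So we can choose
$\omega$ such that $\omega\cdot c\ne0$ for every non-zero first Chern
class $c$.

Take this $\omega$, together with $\cG=\cF^{\oplus2}$,
$\cK=\La^2\cG=\cF$ and $\mu=\id$. We obtain a supermanifold $(M,\cO)$
of dimension $2k|2$. Let $\cE$ be locally free of rank $p|q$ with
$p+q\le k$. The classes of Lemma \ref{trace} are pairs $(a_1,a_2)$ and
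$(b_1,b_2)$, and
$$
\omega\cdot c_1(\cS_{\bar0})=\tr(a_2\cup b_1)-\tr(a_1\cup b_2).
$$

Let us show that each $\tr(a_i\cup b_j)$ vanishes. Represent $a_i$ and
$b_j$ by $\bar\partial$-closed $(0,1)$-forms $\alpha$ and $\beta$.
Locally $\alpha\beta$ and $\beta\alpha$ are square matrices of sizes
$p$ and $q$ over the commutative algebra of forms of even degree. Since
$1$-forms anticommute, $\tr(\alpha\beta)^l=-\tr(\beta\alpha)^l$ for all
$l\ge1$. The formula $\log\det=\tr\log$ then gives the familiar
identity
$$
\det(1+t\alpha\beta)\,\det(1+t\beta\alpha)=1 .
$$
The coefficients of $t^l$ in the two factors are polynomials in the
above traces. Hence they are global $\bar\partial$-closed
$(0,2l)$-forms. By (\ref{hk}) their classes are $u_l\bar\rho^{\,l}$,
$l\le p$, and $v_l\bar\rho^{\,l}$, $l\le q$, where $u_l,v_l\in\CC$.
Again by (\ref{hk}),
$$
(1+u_1t+\dots+u_pt^p)(1+v_1t+\dots+v_qt^q)\equiv1\bmod t^{k+1}.
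$$
The left-hand side has degree at most $p+q\le k$. So it equals $1$, and
both factors are constant. In particular, the class of
$\tr(\alpha\beta)$ is zero.

Thus $\omega\cdot c_1(\cS_{\bar0})=0$, and $c_1(\cS_{\bar0})=0$ by the
choice of $\omega$. The same argument for $\Pi\cE$ gives
$c_1(\cS_{\bar1})=0$. It remains to apply Lemma \ref{constant}. $\Box$

\Sub{5.3 A singular superscheme}

It was remarked in \cite{BHP} that all interesting superschemes with
projective bosonic reduction $(M,\cO/\cJ)$ seem to embed into
super-Grassmannians. We have proved this for all smooth superschemes.
For singular ones it can fail, even if the bosonic reduction is smooth.

\Thm\label{singular} {\it There is a proper superscheme over $\CC$ with
bosonic reduction $\mathbb{CP}^3$ such that every morphism from it to a
super-Grassmannian has constant reduction.}

\Proof Let $M=\mathbb{CP}^3$, and denote by $\cL(d)$ the invertible
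sheaf of degree $d$. Put
$$
\cG=\cL(-1)^{\oplus4}\oplus\cL(-2),\qquad
\cK=\Omega^2\simeq\Theta\otimes\cL(-4).
$$
The sheaf $\La^2\cG$ has the direct summand $\cL(-3)^{\oplus4}$, which
maps onto $\cK$ by the Euler sequence. This defines $\mu$. Let
$(h_{ij})$ be the standard cocycle of logarithmic forms representing
$h=c_1(\cL(1))$, and put $\omega_{ij}(f)=h_{ij}\wedge df$. All these
data are algebraic, so $(M,\cO)$ is a proper superscheme. We have
$$
\omega\cdot h=\pm h^2\ne0\quad\text{in } H^2(M,\Omega^2).
$$

On the other hand, $\cG\otimes\cG$ is a sum of invertible sheaves on
$\mathbb{CP}^3$, so $H^2(M,\cG\otimes\cG)=0$. By Lemma \ref{trace},
$\omega\cdot c_1(\cS_{\bar0})=0$ for every locally free sheaf $\cE$.
Since $c_1(\cS_{\bar0})$ is a multiple of $h$, it is zero. Replacing
$\cE$ by $\Pi\cE$, we get $c_1(\cS_{\bar1})=0$. Lemma \ref{constant}
completes the proof. $\Box$

\begin{thebibliography}{99}

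\bibitem{At} M.F. Atiyah, Vector bundles over an elliptic curve. Proc.
London Math. Soc. (3) 7 (1957), 414--452.

\bibitem{Bat} M. Batchelor, The structure of supermanifolds. Trans.
Amer. Math. Soc. 253 (1979), 329--338.

\bibitem{Bea} A. Beauville, Vari\'et\'es k\"ahleriennes dont la
premi\`ere classe de Chern est nulle. J. Differential Geom. 18 (1983),
755--782.

\bibitem{BHP} U. Bruzzo, D. Hern\'andez Ruip\'erez, A. Polishchuk,
Notes on fundamental algebraic supergeometry. Hilbert and Picard
superschemes. Adv. Math. 415 (2023); arXiv:2008.00700.

\bibitem{CNR} S.L. Cacciatori, S. Noja, R. Re, Non projected
Calabi--Yau supermanifolds over $\mathbb P^2$. Math. Res. Lett. 26
(2019), 1027--1058.

\bibitem{CDN} M. Corr\^ea, R. Donagi, S. Noja, Supermoduli spaces are
non-projected in every genus $g\ge3$. arXiv:2610.00490.

\bibitem{DW} R. Donagi, E. Witten, Supermoduli space is not projected.
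Proc. Sympos. Pure Math. 90 (2015), 19--71.

\bibitem{GK} I.M. Gelfand, D.A. Kazhdan, Some problems of differential
geometry and the calculation of cohomologies of Lie algebras of vector
fields. Soviet Math. Dokl. 12 (1971), 1367--1370.

\bibitem{GR} H. Grauert, R. Remmert, Bilder und Urbilder analytischer
Garben. Ann. of Math. 68 (1958), 393--443.

\bibitem{Green} P. Green, On holomorphic graded manifolds. Proc. Amer.
Math. Soc. 85 (1982), 587--590.

\bibitem{Har} R. Hartshorne, Algebraic Geometry. Springer, 1977.

\bibitem{Jan} J.C. Jantzen, Representations of Algebraic Groups, 2nd
ed. Amer. Math. Soc., 2003.

\bibitem{Kos} J.-L. Koszul, Connections and splittings of
supermanifolds. Differential Geom. Appl. 4 (1994), 151--161.

\bibitem{LPW} C. LeBrun, Y.S. Poon, R.O. Wells, Projective embeddings
of complex supermanifolds. Comm. Math. Phys. 126 (1990), 433--452.

\bibitem{Man} Yu.I. Manin, Gauge Field Theory and Complex Geometry.
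Springer, 1988.

\bibitem{Noja} S. Noja, Non-projected supermanifolds and embeddings in
super Grassmannians. arXiv:1808.09817.

\bibitem{OV} A.L. Onishchik, E.G. Vishnyakova, Locally free sheaves on
complex supermanifolds. Transform. Groups 18 (2013), 483--505.

\bibitem{PS} I.B. Penkov, I.A. Skornyakov, Projectivity and
$\mathcal D$-affinity of flag supermanifolds. Russian Math. Surveys
40:1 (1985), 233--234.

\bibitem{Pol} A. Polishchuk, $\mathbb A^{0|1}$-torsors, quotients by
free $\mathbb A^{0|1}$-actions, and embeddings into $\Pi$-projective
spaces and super-Grassmannians $G(1|1,n|n)$. arXiv:2107.08327.

\bibitem{Sch} H.-W. Schuster, Locally free resolutions of coherent
sheaves on surfaces. J. Reine Angew. Math. 337 (1982), 159--165.

\bibitem{Vis} E. Vishnyakova, Graded covering of a supermanifold.
arXiv:2212.09558.

\end{thebibliography}

\end{document}
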